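# The Bannai–Kobayashi generating function theorem from one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai and Kobayashi proved that the translates of the Kronecker theta function are the generating functions of the Eisenstein–Kronecker numbers. We prove their theorem in full generality by applying the residue theorem on a complex line along which the function decays like a Gaussian. The only input from the theory of elliptic functions is the Weierstrass σ-function. Even the analytic continuation that defines the numbers comes out of the proof. We then give a short derivation of the resulting algebraicity and $p$-integrality theorems for CM elliptic curves.

## 1. Introduction

### The theorem

Let $\Lambda\subset\mathbb C$ be a lattice of covolume $\pi A$, and put $\langle z,w\rangle=e^{(z\bar w-w\bar z)/A}$. For $z_0,w_0\in\mathbb C$ and an integer $k\ge1$, the Eisenstein–Kronecker–Lerch series is

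$$
K_k^*(z_0,w_0,s)=\sum_{\gamma\in\Lambda,\ \gamma\ne-z_0}\frac{(\bar z_0+\bar\gamma)^k}{|z_0+\gamma|^{2s}}\,\langle\gamma,w_0\rangle ,\qquad \operatorname{Re}s>\frac k2+1 .
$$

For integers $a\ge0$ and $b\ge1$, the *Eisenstein–Kronecker number* is defined by analytic continuation in $s$:

$$
e^*_{a,b}(z_0,w_0)=K^*_{a+b}(z_0,w_0,b).
$$

Let $\theta$ be the odd entire function with simple zeros on $\Lambda$, no other zeros, $\theta'(0)=1$, and

$$
\theta(z+\gamma)=\varepsilon(\gamma)\,e^{(z+\gamma/2)\bar\gamma/A}\,\theta(z)\qquad(\gamma\in\Lambda),
\tag{1}
$$

where $\varepsilon(\gamma)=1$ for $\gamma\in2\Lambda$ and $\varepsilon(\gamma)=-1$ otherwise. It is unique by Liouville's theorem. It exists because Legendre's relation says that the quasi-periods of $\sigma$ have the form $\eta(\gamma)=c\gamma+\bar\gamma/A$, so we may take $\theta(z)=e^{-cz^2/2}\sigma(z)$; see [Si2, I §5].

The Kronecker theta function and its translates are

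$$
\Theta(z,w)=\frac{\theta(z+w)}{\theta(z)\theta(w)},\qquad
\Theta_{z_0,w_0}(z,w)=e^{-(z_0\bar w_0+z\bar w_0+w\bar z_0)/A}\,\Theta(z+z_0,w+w_0).
$$

Let $\delta$ be the indicator function of $\Lambda$. The main theorem of [BK1] (Theorem 1 = Theorem 1.17 there) is the expansion below.

**Theorem 1.** *Let $\Lambda$ be any lattice and let $z_0,w_0\in\mathbb C$. Each $K_k^*(z_0,w_0,s)$ with $k\ge1$ extends to an entire function of $s$, and near $(z,w)=(0,0)$,*

$$
\Theta_{z_0,w_0}(z,w)=\langle w_0,z_0\rangle\frac{\delta(z_0)}z+\frac{\delta(w_0)}w+\sum_{a\ge0,\ b\ge1}(-1)^{a+b-1}\frac{e^*_{a,b}(z_0,w_0)}{a!\,A^a}\,z^{b-1}w^a .
$$

### Previous work

The identity $\Theta(z,w)=e^{z\bar w/A}K_1^*(z,w,1)$ for $z,w\notin\Lambda$ is essentially due to Kronecker. For this, and for the continuation of $K_k^*$, see Weil [W, Ch. VIII]. Zagier [Z, §3] gave the expansion at the origin of a differently normalized theta quotient. Colmez and Schneps [CS] observed that $K_1^*(z,w,1)$ is a non-holomorphic generating function.

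The simplest complete proof of Theorem 1 that I know is the original one in [BK1, §1]. It has five stages.

1. The inversion formula for Gaussian lattice sums, an instance of Poisson summation, gives the continuation and functional equation of $K_k^*$. This is quoted from Weil.
2. Differential equations for the continued series, the functional equation, and an analysis of singularities show that $e^{z\bar w/A}K_1^*(z,w,1)$ is a meromorphic section of the Poincaré bundle.
3. That bundle has no nonzero holomorphic section, which gives Kronecker's identity.
4. This real-analytic identity is differentiated repeatedly, treating $\bar z$ and $\bar w$ as independent variables.
5. Truncated auxiliary series and three more lemmas allow $z_0$ or $w_0$ to lie in $\Lambda$.

The shorter account [BK2] follows the same route and refers to [BK1] for stages 2 and 5. Later papers such as [BFK] and [Sp] quote the theorem from [BK1].

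### What is new

The contribution of this paper is the proof in §2. One contour integral gives a partial fraction expansion of $\Theta_{z_0,w_0}$, and the theorem is read off term by term. No result from stages 1–5 is assumed. There is no Fourier analysis, no line bundle, and no differentiation of the continued series. All pairs $(z_0,w_0)$ are treated together, because the polar terms of Theorem 1 are two terms of the partial fraction expansion. Kronecker's identity and the functional equation become corollaries.

Three ingredients have precedents. Bannai and Kobayashi used decay in the antidiagonal direction for the vanishing statement in stage 3. Gaussian series for the Kronecker function appear in Polishchuk [P], and are implicit in Weil's integral formula. Obtaining an inversion law from two families of residues is in the spirit of Siegel [Sie]. The new step is to use the decay to compute the function directly, as a series whose terms are meromorphic in $(z,w)$ and contain a free parameter.

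For completeness, §3 proves the second theorem in the introduction of [BK1], on $p$-integrality, together with algebraicity. We do not treat the results of [BK1] on general CM abelian varieties or on the comparison of $p$-adic measures.

## 2. Proof of Theorem 1

Write $\Phi=\Theta_{z_0,w_0}$. Throughout, $\lambda$ runs over $z_0+\Lambda$ and $\mu$ runs over $w_0+\Lambda$. Put

$$
c_\lambda=\langle\lambda-z_0,w_0\rangle,\qquad d_\mu=\langle\mu,z_0\rangle .
$$

These numbers have modulus $1$. We need two direct consequences of (1).

*Poles.* The function $\Phi$ is holomorphic off the lines $z=-\lambda$ and $w=-\mu$, and has simple poles along them. By (1), $\Theta(z-\gamma,w)=e^{-w\bar\gamma/A}\Theta(z,w)$. Moreover $\Theta$ is symmetric and has residue $1$ along $z=0$. Hence, at points lying on only one polar line,

$$
(z+\lambda)\Phi\big|_{z=-\lambda}=c_\lambda e^{-\bar\lambda w/A},\qquad
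(w+\mu)\Phi\big|_{w=-\mu}=d_\mu e^{-\bar\mu z/A}.
\tag{2}
$$

*Size.* By (1), the continuous function $\rho(z)=|\theta(z)|e^{-|z|^2/(2A)}$ is $\Lambda$-periodic. The definition of $\Phi$ gives

$$
|\Phi(z,w)|=e^{\operatorname{Re}(z\bar w)/A}\;\frac{\rho(z+z_0+w+w_0)}{\rho(z+z_0)\,\rho(w+w_0)} .
\tag{3}
$$

### Step 1. Partial fractions

**Lemma 2.** *For every rational $\tau>0$ and every $(z,w)$ off the polar lines,*

$$
\Phi(z,w)=\sum_\lambda c_\lambda\frac{e^{-\bar\lambda(w+\tau(z+\lambda))/A}}{z+\lambda}
+\sum_\mu d_\mu\frac{e^{-\bar\mu(z+(w+\mu)/\tau)/A}}{w+\mu}.
\tag{4}
$$

*Proof.* The terms have Gaussian decay in $\lambda$ and $\mu$, so both sums converge absolutely and locally uniformly off the polar lines. By continuity we may assume that $w+\tau z$ is none of the countably many numbers $-\mu-\tau\lambda$. Then the poles of

$$
\xi\longmapsto\frac{\Phi(z+\xi,\;w-\tau\xi)}{\xi}
$$

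are the distinct points $\xi=0$, $\xi=-(z+\lambda)$ and $\xi=(w+\mu)/\tau$, and all are simple. The residue at $0$ is $\Phi(z,w)$. By (2), the other residues are the negatives of the terms on the right of (4). So we must show that the residues sum to zero.

Let $n$ be the denominator of $\tau$. By (3), as $|\xi|\to\infty$,

$$
|\Phi(z+\xi,w-\tau\xi)|=e^{-\tau|\xi|^2/A+O(|\xi|)}\,P(\xi),
$$

where $P$ is $n\Lambda$-periodic and continuous off a finite set modulo $n\Lambda$. Choose a period parallelogram for $n\Lambda$ whose boundary avoids this set. Then $P$ is bounded on the union of the $n\Lambda$-translates of that boundary.

Integrate around the block of $(2M+1)\times(2M+1)$ translates centred on this parallelogram. The contour has length $O(M)$, and on it the integrand is $O(e^{-\kappa M^2})$ for some $\kappa>0$. Letting $M\to\infty$ proves the lemma. ∎

### Step 2. Expanding the terms

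A term with $\lambda=0$ occurs in (4) exactly when $z_0\in\Lambda$, and it equals $\langle w_0,z_0\rangle/z$. A term with $\mu=0$ occurs exactly when $w_0\in\Lambda$, and it equals $1/w$. These are the polar terms of Theorem 1.

Let $r$ be the least modulus of a nonzero $\lambda$ or $\mu$, and let $|z|,|w|<r/2$. For $\lambda\neq0$ we have $\operatorname{Re}\bigl(\bar\lambda(z+\lambda)\bigr)>0$, so

$$
\frac{e^{-\bar\lambda(w+\tau(z+\lambda))/A}}{z+\lambda}
=\frac{\bar\lambda}{A}\int_\tau^\infty e^{-t|\lambda|^2/A}\,e^{-\bar\lambda(tz+w)/A}\,dt .
$$

Expand the last exponential in powers of $z$ and $w$. We may sum over $\lambda$ and integrate termwise, because the expression with absolute values throughout is at most

$$
\sum_{\lambda\ne0}\frac{|\lambda|}{A}\,e^{|\lambda||w|/A}\int_\tau^\infty e^{-t|\lambda|^2/(2A)}\,dt<\infty .
$$

The terms with $\mu\ne0$ are treated in the same way, with $z,w$ interchanged and $\tau$ replaced by $1/\tau$. Thus $\Phi$ minus its polar terms is a convergent power series.

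Fix $a\ge0$ and $b\ge1$, put $k=a+b$, and let $C$ be the coefficient of $z^{b-1}w^a$ in this series. The expansion gives

$$
(-1)^{k-1}a!\,(b-1)!\,A^k\,C=\int_\tau^\infty f(t)\,t^{b-1}\,dt+\int_{1/\tau}^\infty g(t)\,t^{a}\,dt ,
\tag{5}
$$

where

$$
f(t)=\sum_{\lambda\ne0}c_\lambda\bar\lambda^ke^{-t|\lambda|^2/A},\qquad
g(t)=\sum_{\mu\ne0}d_\mu\bar\mu^ke^{-t|\mu|^2/A}.
$$

Both $f$ and $g$ are continuous on $(0,\infty)$ and decay exponentially as $t\to\infty$.

### Step 3. Letting $\tau\to0$

The right side of (5) is a differentiable function of the real variable $\tau>0$. It is constant on the rationals, hence constant. Setting its derivative equal to zero gives

$$
f(\tau)=\tau^{-k-1}g(1/\tau).
\tag{6}
$$

So $f(t)$ tends to zero faster than any power of $t$ as $t\to0$, and its Mellin transform is entire. For $\operatorname{Re}s>k/2+1$, termwise integration gives

$$
\int_0^\infty f(t)\,t^{s-1}\,dt=A^s\,\Gamma(s)\,K_k^*(z_0,w_0,s).
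\tag{7}
$$

Since $1/\Gamma(s)$ is entire, this continues $K_k^*$ to an entire function.

Finally let $\tau\to0$ in (5). The second integral tends to $0$. By (7), the first tends to $A^b(b-1)!\,e^*_{a,b}(z_0,w_0)$. Therefore

$$
C=(-1)^{a+b-1}\frac{e^*_{a,b}(z_0,w_0)}{a!\,A^a}.
$$

This proves Theorem 1. ∎

**Remark.** For $z_0,w_0\notin\Lambda$, the constant term of Theorem 1 is Kronecker's identity. Also, $d_\mu=\langle w_0,z_0\rangle\langle\mu-w_0,z_0\rangle$, so substituting (6) into (7) gives the functional equation

$$
\Gamma(s)K_k^*(z_0,w_0,s)=\langle w_0,z_0\rangle\,A^{k+1-2s}\,\Gamma(k+1-s)\,K_k^*(w_0,z_0,k+1-s).
$$

## 3. Algebraicity and $p$-integrality

Now let $\Lambda$ be the period lattice of $dx/y$ on an elliptic curve

$$
E:\ y^2=4x^3-g_2x-g_3
$$

over a number field $F\subset\mathbb C$. Assume that $E$ has complex multiplication by the ring of integers $\mathcal O_K$ of an imaginary quadratic field $K\subset F$.

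Let $T=-2x/y=z+\cdots$ be the usual parameter at the origin $O$, and let $z=\ell(T)\in F[[T]]$ be the formal logarithm. For a function $h$ meromorphic at $0$, put $\hat h(T)=h(\ell(T))$. Similarly put $\hat\Theta_{z_0,w_0}(S,T)=\Theta_{z_0,w_0}(\ell(S),\ell(T))$.

**Theorem 3.** *Let $z_0,w_0\in N^{-1}\Lambda$ and $L=F(E[2N^2])$.*

*(a) All the numbers $e^*_{a,b}(z_0,w_0)/A^a$ lie in $L$.*

*(b) Let $p\ge5$ be a prime that splits in $K$ and does not divide $N$. Let $\mathfrak P\mid p$ be a prime of $L$ at which the equation of $E$ is integral with good reduction, and let $R\subset L$ be its valuation ring. Then*

$$
\hat\Theta_{z_0,w_0}(S,T)-\langle w_0,z_0\rangle\frac{\delta(z_0)}S-\frac{\delta(w_0)}T\ \in\ R[[S,T]].
$$

Part (a) is a form of Damerell's theorem. In (b), $L/F$ is unramified at $\mathfrak P$ [Si1, VII.4.1], so (b) gives Theorem 2 of [BK1]. There both parts are proved over $F(E[4N^2])\supseteq L$, using Mumford's theory of algebraic theta functions to pass from the origin to a torsion point. See [BK2] and [KK] for explicit versions of that construction. Here that passage is made by a single evaluation, equation (8) below.

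Assume the hypotheses of (b). Let $\mathcal E/R$ be the smooth Weierstrass model, and extend $\mathfrak P$ to $\overline{\mathbb Q}$ in order to reduce points. We use the following standard facts ([Si1, III.8, IV, VII.3] and [Si2, II.2, IV.5–6]).

- Reduction is injective on $E[2N^2]$, and $L$ contains the $2N^2$-th roots of unity.
- Near the origin $\tilde O$ of the special fibre, $T$ is a local equation of the zero section. The $T$-adic completion of the local ring at $\tilde O$ is $R[[T]]$.
- The formal group law $S\oplus T$ lies in $R[[S,T]]$, and $\ell(S\oplus T)=\ell(S)+\ell(T)$.
- Each $\alpha\in\mathcal O_K$ defines an endomorphism of $\mathcal E$. It acts by a series $[\alpha](T)=\alpha T+\cdots\in R[[T]]$ with $\ell([\alpha](T))=\alpha\ell(T)$.

**Lemma 4.** *Let $h\neq0$ be an elliptic function whose divisor is defined over $L$. Suppose that*

*(i) no zero or pole of $h$ other than $O$ reduces to $\tilde O$;*

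*(ii) $h(Q)\in R^\times$ for some $Q\in E(L)$ whose reduction differs from that of every zero and pole.*

*Then $\hat h\in T^mR[[T]]^\times$, where $m=\operatorname{ord}_Oh$.*

*Proof.* A nonzero constant multiple of $h$ lies in $L(E)$, since the divisor is defined over $L$ [Si1, II.5.8]. As $h(Q)\in L^\times$, we get $h\in L(E)$.

On the regular scheme $\mathcal E$, the divisor of $h$ is the closure of its divisor on $E$ plus a multiple $j$ of the irreducible special fibre. That closure misses the reduction of $Q$, so $j$ is the valuation of $h(Q)$, which is $0$. By (i), the divisor of $T^{-m}h$ therefore misses $\tilde O$. Hence $T^{-m}h$ is a unit of the local ring there. ∎

### Proof of Theorem 3

**Step 1: $\hat\theta\in TR[[T]]^\times$.** This is due to Bernardi, Goldstein and Stephens [BGS]. We include a proof by the recursion used in [BK1, §2.3].

The function $H=\theta/T$ satisfies the transformation law (1), and $H(0)=1$. Its divisor $D=(O)-\operatorname{div}T$ is defined over $F$, and no point of $D$ reduces to $\tilde O$.

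Let $\mathfrak p=\mathfrak P\cap\mathcal O_K$. Choose $\alpha\in\mathfrak p$ with $\alpha\equiv1\pmod{2\bar{\mathfrak p}}$, so that $\bar\alpha\equiv1\pmod{2\mathfrak p}$. By (1), the function $h(z)=H(\bar\alpha z)/H(\alpha z)$ is elliptic. No point of its divisor $[\bar\alpha]^*D-[\alpha]^*D$ reduces to $\tilde O$, since endomorphisms preserve the kernel of reduction. As $h(O)=1$, Lemma 4 with $Q=O$ gives $\hat h\in1+TR[[T]]$.

Write $\hat H=\sum H_nT^n$, with $H_0=1$. Comparing coefficients of $T^n$ in $\hat H([\bar\alpha](T))=\hat h(T)\,\hat H([\alpha](T))$ gives

$$
(\bar\alpha^n-\alpha^n)H_n\in RH_0+\dots+RH_{n-1}\qquad(n\ge1).
$$

Since $\bar\alpha^n-\alpha^n\equiv1\pmod{\mathfrak p}$, induction shows that every $H_n$ lies in $R$.

**Step 2: torsion points.** For $u\in N^{-1}\Lambda$, put $\theta_u(z)=e^{-(z+u/2)\bar u/A}\,\theta(z+u)$. We claim that

$$
\hat\theta_u\in T^{\delta(u)}R[[T]]^\times .
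$$

If $u\in\Lambda$, then $\theta_u=\pm\theta$ and this is Step 1.

Otherwise let $h(z)=\theta_u(Nz)/\theta(Nz)$. By (1), $h(z+\gamma)=\langle Nu,\gamma\rangle h(z)=h(z)$ for $\gamma\in\Lambda$, so $h$ is elliptic. Its zeros and poles lie in $E[N^2]$, and it has a simple pole at $O$. At the point $Q=-u/(2N)$ of $E[2N^2]$ the exponential factor equals $1$, and therefore

$$
h(Q)=\frac{\theta(u/2)}{\theta(-u/2)}=-1 .
\tag{8}
$$

Reduction is injective on $E[2N^2]$, so Lemma 4 gives $\hat h\in T^{-1}R[[T]]^\times$. Since $p\nmid N$, the series $[N](T)$ has a compositional inverse over $R$. Substituting this inverse gives $\hat\theta_u/\hat\theta\in T^{-1}R[[T]]^\times$, and the claim follows from Step 1.

**Step 3: conclusion.** The definitions give

$$
\hat\Theta_{z_0,w_0}(S,T)=\langle w_0,z_0/2\rangle\,\frac{\hat\theta_{z_0+w_0}(S\oplus T)}{\hat\theta_{z_0}(S)\,\hat\theta_{w_0}(T)} .
$$

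The constant $\langle w_0,z_0/2\rangle$ is a $2N^2$-th root of unity, so it and its square $\langle w_0,z_0\rangle$ lie in $R$.

Let $G$ be the expression in (b). Step 2 shows that $ST\cdot G\in R[[S,T]]$. By Theorem 1, $G$ is a power series, because $1/\ell(T)-1/T$ is one. Hence $G\in R[[S,T]]$, which proves (b).

For (a), apply (b) at any sufficiently large prime that splits in $K$. This gives $ST\,\hat\Theta_{z_0,w_0}\in L[[S,T]]$. Substituting $S=\ell^{-1}(z)$ and $T=\ell^{-1}(w)$ shows that the Laurent coefficients of $\Theta_{z_0,w_0}$ lie in $L$. Now (a) follows from Theorem 1. ∎
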